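\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Standardness and the BT-Theorem]{A short proof of the standardness
criterion and of the quantitative BT-Theorem for von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fidaleo and Zsid\'o showed that a von Neumann algebra is standard as soon as
some antilinear bijection conjugates it onto its commutant and induces the
adjoint on the centre, and that such a bijection is always bounded. We obtain
both assertions from one short argument, which uses no decomposition into
types, no multiplicity theory and no structure theorem for algebra
isomorphisms. Its starting point is a factorization of square summable vector
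sequences, found by maximizing a linear functional on a unit ball. The
quantitative BT-Theorem and the automatic continuity theorem of the same
authors follow, in full generality, from this factorization.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a von Neumann algebra on a Hilbert space $H$, with commutant $M'$
and centre $Z(M)$. One says that $M$ is \emph{standard} if some antiunitary
involution $J$ of $H$ satisfies $JMJ=M'$ and $JzJ=z^*$ for all $z\in Z(M)$.
This property is symmetric in $M$ and $M'$, and it is preserved by direct sums
and spatial isomorphisms. Standard algebras are supplied by the
Tomita--Takesaki Theory:
\begin{itemize}
\item[(A)] If $\varphi$ is a normal semi-finite faithful (n.s.f.) weight on $M$
and $\pi_\varphi$ is its GNS representation, then $\pi_\varphi(M)$ is standard.
Up to unitary equivalence, $\pi_\varphi$ does not depend on $\varphi$.
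\end{itemize}
(See e.g. \cite{S-Z}, 10.14 and Corollary 10.15, or \cite{T}, Chapter VIII,
\S 3. The short argument for the second assertion is recalled in Remark
\ref{balanced}.)

F. Fidaleo and L. Zsid\'o proved that much less than an antiunitary involution
is needed. If an antilinear bijection $T:H\longrightarrow H$, not assumed to be
continuous, satisfies
\begin{equation}\label{hyp}
TMT^{-1}=M'\quad\text{and}\quad TzT^{-1}=z^*,\qquad z\in Z(M),
\end{equation}
then $M$ is standard and $T$ is bounded (\cite{F-Z}, Theorem 2.4 and
Proposition 3.3).

Their proof, the only one known to us, treats finite and properly infinite
algebras by different methods. The finite case is reduced to the
$\sigma$-finite one and settled with the Dixmier--Mar\'echal Theorem
\cite{D-M}. The properly infinite case requires Okayasu's structure theorem for
algebra isomorphisms \cite{O}, the decomposition into uniform components indexed
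by infinite cardinals, and Griffin's spatial implementation theorem \cite{Gr1}.
The boundedness of $T$ is deduced afterwards, with the help of a second theorem
of Griffin \cite{Gr2} or of a quantitative BT-Theorem.

We shall reverse the order. The boundedness of $T$ comes first, from an
elementary factorization of vector sequences (Proposition \ref{factor}). Once
$T$ is bounded, it is easy to place the identity representation of $M$ between
two GNS representations, and standardness follows (Theorem \ref{criterion}).
None of the results listed in the preceding paragraph is used. Apart from basic
operator theory we need only (A), on which \cite{F-Z} relies as well, and the
Schr\"oder--Bernstein Theorem:
\begin{itemize}
\item[(B)] Two $*$-representations of $M$, each unitarily equivalent to a
subrepresentation of the other, are unitarily equivalent.
\end{itemize}
(This is the usual statement for projections, see e.g. \cite{S-Z}, Chapter 4,
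applied in the commutant of the direct sum of the two representations.)

The same factorization gives short proofs of the two other principal results of
\cite{F-Z}: the quantitative BT-Theorem (Theorem \ref{BT}) and the automatic
continuity of intertwining operators (Theorem \ref{auto}). The former no longer
needs operator monotone functions or limits of inverse square roots, and the
latter no longer depends on the former. All three theorems are due to Fidaleo
and Zsid\'o; our contribution concerns only their proofs.

The following notation will be used:
\begin{itemize}
\item $(\,\cdot\,|\,\cdot\,)$ is the inner product, and a \emph{contraction} is
an operator of norm at most $1$;
\item for $\xi\in H$, the projections onto $\overline{M'\xi}$ and
$\overline{M\xi}$ are $p_\xi\in M$ and $p'_\xi\in M'$, so that
$x\xi=0\Leftrightarrow xp_\xi=0$ for $x\in M$, and likewise for $M'$;
\item $s(a)$ is the support projection of a positive operator $a$;
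\item $M_z$ is the restriction of $M$ to $zH$, for a central projection $z$;
\item $\mathfrak N_\varphi=\{x\in M\,;\ \varphi(x^*x)<+\infty\}$ for a weight
$\varphi$ on $M$.
\end{itemize}

\section{A factorization of vector sequences}

The next statement is in substance the Murray--von Neumann comparison theorem
for cyclic projections \cite{M-vN}, read in $M\,\overline\otimes\,B(\ell^2)$.
That theorem was first derived from the BT-Theorem. Approaches through the polar
decomposition of normal functionals go back to B. J. Vowden \cite{V} and to
R. Herman and M. Takesaki \cite{H-T}. We use none of these results, but we borrow
the opening step of Sakai's proof of the polar decomposition (see \cite{Sak},
\S 1.14): one looks at a point of the unit ball where a functional attains its
norm.

\begin{proposition}\label{factor}
Let $M\subset B(H)$ be a von Neumann algebra, $\zeta_1,\dots,\zeta_n\in H$, and
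$K$ the closure of $M\zeta_1+\dots+M\zeta_n$. For every sequence
$(\xi_k)_{k\geq1}$ in $K$ with $\sum_k\|\xi_k\|^2<+\infty$ there are
$\eta_1,\dots,\eta_n\in K$ and contractions $c_{kj}\in M$ such that
\[
\xi_k=\sum_{j=1}^n c_{kj}\eta_j\,,\qquad k\geq1 .
\]
\end{proposition}

\begin{proof}
Let $N=M\,\overline\otimes\,B(\ell^2)$ be the von Neumann algebra of bounded
operators on $\ell^2(H)$ with matrix entries in $M$, and $e\in N$ the projection
onto the first $n$ coordinates. Put $\xi=(\xi_1,\xi_2,\dots)$ and
$\zeta=(\zeta_1,\dots,\zeta_n,0,0,\dots)$. Then
$\xi\in\ell^2(K)=\overline{N\zeta}$.

By weak operator compactness, $f(x)=\operatorname{Re}\,(x\xi\,|\,\zeta)$ attains
its maximum over the unit ball of $N$ at some $w$. As $f(ew)=f(w)$, we may take
$w=ew$. Let $d=(1-w^*w)^{1/2}$, so that
$\|w\alpha\|^2+\|d\alpha\|^2=\|\alpha\|^2$ for all $\alpha\in\ell^2(H)$. For a
contraction $x\in N$ and $t\in\mathbb R$ we have
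\[
\|(\cos t)\,w\alpha+(\sin t)\,xd\alpha\|
\leq|\cos t|\,\|w\alpha\|+|\sin t|\,\|d\alpha\|\leq\|\alpha\| .
\]
Hence $t\longmapsto f(w)\cos t+f(xd)\sin t$ is maximal at $t=0$, and its
derivative $f(xd)$ at that point vanishes. Since $x$ is arbitrary,
$d\xi\perp N\zeta$. But $d\xi\in\overline{N\zeta}$, so $d\xi=0$, and therefore
\[
\xi=w^*(w\xi).
\]
Here $w\xi=ew\xi$ has the form $(\eta_1,\dots,\eta_n,0,0,\dots)$ with
$\eta_j\in K$. Take for $c_{kj}$ the matrix entries of $w^*$.
\end{proof}

\section{The criterion for standardness}

We call a family $(\xi_\iota)_{\iota\in I}$ in $H$ \emph{doubly orthogonal} if
the projections $p_{\xi_\iota}$ are mutually orthogonal and so are the
projections $p'_{\xi_\iota}$. Such a family is \emph{total for $M$} if
$\sum_\iota p'_{\xi_\iota}=1$. In that case
\begin{equation}\label{cyclic}
\text{every sequence in $H$ lies in $\overline{M\zeta}$ for some $\zeta\in H$.}
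\end{equation}
Indeed, the sequence lies in $\bigoplus_{\iota\in I_o}\overline{M\xi_\iota}$
for a countable $I_o\subset I$. Take
$\zeta=\sum_{\iota\in I_o}t_\iota\xi_\iota$ with $t_\iota>0$ small enough for
convergence, and note that $p_{\xi_\iota}\zeta=t_\iota\xi_\iota$ for
$\iota\in I_o$.

We need two familiar facts, whose proofs are included for completeness. The
first, together with its proof, goes back to C. E. Rickart \cite{R}.

\begin{proposition}\label{rickart}
Every multiplicative antilinear bijection $\theta:M\longrightarrow M'$ is
bounded.
\end{proposition}

\begin{proof}
Consider the antilinear involution $x^\sharp=\theta^{-1}(\theta(x)^*)$ of $M$.
As $\theta$ preserves the spectral radius $r$,
\[
\|\theta(x)\|^2=r\big(\theta(x)^*\theta(x)\big)=r(x^\sharp x)
\leq\|x^\sharp\|\,\|x\| .
\]
It thus suffices to show that $\sharp$ has closed graph. If $x_k\to0$ and
$x_k^\sharp\to y$, this inequality, applied to $x_k$ and to $x_k^\sharp-y$,
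gives $\theta(x_k)\to0$ and $\theta(x_k)^*-\theta(y)\to0$. So $y=0$.
\end{proof}

\begin{proposition}\label{gns}
Let $(\eta_\iota)_{\iota\in I}$ be a family in $H$ which is annihilated by no
non-zero element of $M$. Suppose that there are $g_\iota\in M$ with
$g_\iota\eta_\kappa=\delta_{\iota\kappa}\eta_\kappa$ and $\sum_\iota g_\iota=1$
strongly. Then the representation of $M$ on the external Hilbert sum
$\bigoplus_\iota\overline{M\eta_\iota}$ is unitarily equivalent to the GNS
representation of a n.s.f. weight.
\end{proposition}

\begin{proof}
The weight $\psi=\sum_\iota(\,\cdot\,\eta_\iota|\eta_\iota)$ is normal and
faithful. It is semi-finite because $\mathfrak N_\psi$ contains the finite sums
of the $g_\iota$, which tend strongly to $1$. The map
$\mathfrak N_\psi\ni x\longmapsto(x\eta_\iota)_\iota$ is $M$-linear and
isometric for the GNS norm. Its range is dense, since for $x\in M$ it sends
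$xg_\iota$ to the vector $x\eta_\iota$ of the summand with index $\iota$.
\end{proof}

The main step is the following.

\begin{proposition}\label{total}
Let $M\subset B(H)$ be a von Neumann algebra with a total doubly orthogonal
family $(\xi_\iota)_{\iota\in I}$, and $T$ an antilinear bijection of $H$ with
$TMT^{-1}=M'$. Then $T$ and $T^{-1}$ are bounded, and $M$ is standard.
\end{proposition}

\begin{proof}
By Proposition \ref{rickart}, the map $\theta(x)=TxT^{-1}$ is bounded on $M$.
If $T$ were unbounded, there would be vectors $\alpha_k$ with
$\|\alpha_k\|\leq2^{-k}$ and $\|T\alpha_k\|\geq k$. By \eqref{cyclic} and
Proposition \ref{factor} we could write $\alpha_k=c_k\eta$ with contractions
$c_k\in M$ and a single vector $\eta$. Then
\[
k\leq\|T\alpha_k\|=\|\theta(c_k)T\eta\|\leq\|\theta\|\,\|T\eta\|,\qquad k\geq1,
\]
which is absurd. So $T$ is bounded, and so is $T^{-1}$ by the open mapping
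theorem.

Next we embed $H$ in a GNS space. By the Zorn Lemma, enlarge the given family to
a family $(\xi_\iota)_{\iota\in L}$ for which the $p_{\xi_\iota}$ are mutually
orthogonal with sum $1$; nothing is required of the new $p'_{\xi_\iota}$.
Proposition \ref{gns} applies with $g_\iota=p_{\xi_\iota}$. Thus, as
representation spaces of $M$,
\begin{equation}\label{upper}
H\cong\bigoplus_{\iota\in I}\overline{M\xi_\iota}\subset
\bigoplus_{\iota\in L}\overline{M\xi_\iota}\cong H_\varphi
\end{equation}
for some n.s.f. weight $\varphi$.

Finally we embed a GNS space in $H$. Put
\[
\eta_\iota=T^{-1}\xi_\iota\,,\qquad g_\iota=T^{-1}p'_{\xi_\iota}T\in M,
\qquad\iota\in I .
\]
Then $g_\iota\eta_\kappa=\delta_{\iota\kappa}\eta_\kappa$, and
$\sum_\iota g_\iota=1$ strongly by the continuity of $T^{-1}$. If $x\in M$
annihilates all $\eta_\iota$, then $\theta(x)\in M'$ annihilates all $\xi_\iota$,
$\iota\in I$, and so $\theta(x)=0$ by totality. Proposition \ref{gns} gives
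$\bigoplus_{\iota\in I}\overline{M\eta_\iota}\cong H_\psi$ for some n.s.f.
weight $\psi$.

Now $T$ maps the spaces $\overline{M\eta_\iota}$ onto the mutually orthogonal
spaces $\overline{M'\xi_\iota}$. For finitely many vectors
$\beta_\iota\in\overline{M\eta_\iota}$ we therefore have
$\|T\sum_\iota\beta_\iota\|^2=\sum_\iota\|T\beta_\iota\|^2$, whence
\[
C^{-2}\sum_\iota\|\beta_\iota\|^2\leq\Big\|\sum_\iota\beta_\iota\Big\|^2
\leq C^2\sum_\iota\|\beta_\iota\|^2,\qquad C=\|T\|\,\|T^{-1}\| .
\]
So summation defines an $M$-linear operator $S:H_\psi\longrightarrow H$ which is
bounded and bounded below, and $S(S^*S)^{-1/2}$ is an $M$-linear isometry of
$H_\psi$ into $H$.

By (A) we have $H_\psi\cong H_\varphi$. In view of \eqref{upper} and (B), the
identity representation of $M$ is unitarily equivalent to $\pi_\varphi$. Hence
$M$ is standard.
\end{proof}

The general case follows by the usual exhaustion argument (compare \cite{S-Z},
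Lemma 7.18) and the symmetry between $M$ and $M'$.

\begin{theorem}\label{criterion}
{\rm (Standardness criterion; \cite{F-Z}, Theorem 2.4 and Proposition 3.3)}
A von Neumann algebra $M\subset B(H)$ is standard if and only if some antilinear
bijection $T:H\longrightarrow H$ satisfies \eqref{hyp}. Every such $T$ is
bounded.
\end{theorem}

\begin{proof}
If $M$ is standard, take $T=J$. Conversely, let $T$ satisfy \eqref{hyp}.

Choose a maximal doubly orthogonal family $(\xi_\iota)$ of non-zero vectors, and
put $e=\sum_\iota p_{\xi_\iota}$, $e'=\sum_\iota p'_{\xi_\iota}$. Any non-zero
vector in $(1-e)(1-e')H$ could be added to the family, so $(1-e)H\subset e'H$.
The projection $z$ onto the closed linear span of $M(1-e)H$ is therefore a
central projection with
\[
z\leq e',\qquad 1-z\leq e .
\]
Consequently the doubly orthogonal families $(z\xi_\iota)$ and
$((1-z)\xi_\iota)$ are total for $M_z$ and for $(M')_{1-z}$, respectively.

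By \eqref{hyp}, $T$ commutes with $z$. Apply Proposition \ref{total} to $M_z$
with the restriction of $T$ to $zH$, and to $(M')_{1-z}$ with the restriction of
$T^{-1}$ to $(1-z)H$. It follows that $T$ is bounded on both subspaces, and that
$M_z$ and $(M')_{1-z}$ are standard. Then so are $M_{1-z}$ and
$M=M_z\oplus M_{1-z}$.
\end{proof}

The use of $T^{-1}$ to turn a total family into a separating one extends an
observation made for a single vector in \cite{F-Z}, Proposition 2.1.

\begin{remark}\label{balanced}
No multiplicity theory is concealed in the equivalence
$\pi_\varphi\cong\pi_\psi$, which follows from the $2\times2$ matrix trick of
A. Connes \cite{Co}. The GNS space of the n.s.f. weight
$\omega\big((x_{ij})\big)=\varphi(x_{11})+\psi(x_{22})$ on $M_2(M)$ is the
orthogonal sum of four subspaces $H_{ij}$, one for each matrix entry. The
diagonal copy of $M$ acts on $H_{11}$ as $\pi_\varphi$ and on $H_{12}$ as
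$\pi_\psi$. The $*$-operation exchanges the entries $(i,j)$ and $(j,i)$, so the
modular conjugation $J_\omega$ exchanges $H_{ij}$ and $H_{ji}$. With the matrix
unit $e_{21}$, the operator $J_\omega\pi_\omega(e_{21})J_\omega$ thus commutes
with $M$ and maps $H_{11}$ isometrically onto $H_{12}$.
\end{remark}

\section{The quantitative BT-Theorem}

The BT-Theorem of Murray and von Neumann \cite{M-vN} obtains any vector of
$\overline{M\xi_o}$ from $\xi_o$ by applying a closed operator affiliated with
$M$ and then an element of $M$. Its version for sequences was proved in
\cite{F-Z} by extending an argument of Kadison (see \cite{Sk}, Lemma 3.4). From
these proofs we keep only the expansion of a vector in a rapidly convergent
series. The rest is done by Proposition \ref{factor} with $n=1$.

\begin{theorem}\label{BT}
{\rm (Quantitative BT-Theorem; \cite{F-Z}, Theorem 4.1)}
Let $M\subset B(H)$ be a von Neumann algebra and $\xi_o\in H$. Suppose that
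$\xi_k\in\overline{M\xi_o}$ and $\gamma_k>0$, $k\geq1$, satisfy
$\sum_k\gamma_k^{-1}\|\xi_k\|^2<+\infty$. Then one can find $a\in M$ with
$0\leq a\leq1$, a vector
$\eta_o\in\overline{aH}\cap\overline{M\xi_o}=\overline{aM\xi_o}$, and operators
$b_k$ in the norm closure of $Ma$, for which
\[
a\eta_o=\xi_o\,,\qquad b_k\eta_o=\xi_k\,,\qquad\|b_k\|\leq\sqrt{\gamma_k}\,,
\qquad k\geq1 .
\]
\end{theorem}

\begin{proof}
By Proposition \ref{factor}, $\xi_k=\sqrt{\gamma_k}\,d_k\xi$ with contractions
$d_k\in M$ and a single $\xi\in\overline{M\xi_o}$. Choose $y_j\in M$ with
$\|\xi-y_j\xi_o\|\leq4^{-j}$ for $j\geq1$, and put $y_0=0$,
$x_j=2^j(y_j-y_{j-1})$. Then
\[
\xi=\sum_{j\geq1}2^{-j}x_j\xi_o\,,\qquad\sum_{j\geq1}\|x_j\xi_o\|^2<+\infty .
\]
Proposition \ref{factor}, applied now to $\xi_o,x_1\xi_o,x_2\xi_o,\dots$, gives
$\eta\in\overline{M\xi_o}$ and contractions $c,c_j\in M$ with $c\eta=\xi_o$ and
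$c_j\eta=x_j\xi_o=x_jc\eta$. In particular $c_jp_\eta=x_jcp_\eta$.

Write the polar decomposition of $cp_\eta$ in the form $cp_\eta=av$, with
$a,v\in M$, $0\leq a\leq1$ and $vv^*=s(a)$. The vector $\eta_o=v\eta$ lies in
$\overline{aH}\cap\overline{M\xi_o}$, and $a\eta_o=c\eta=\xi_o$. Each
$x_ja=x_jcp_\eta v^*=c_jp_\eta v^*$ is a contraction. Hence
$b=\sum_{j\geq1}2^{-j}x_ja$ is a contraction in the norm closure of $Ma$, and
$b\eta_o=\xi$. We take $b_k=\sqrt{\gamma_k}\,d_kb$.

Lastly, since $a$ commutes with $p'_{\xi_o}$, both
$\overline{aH}\cap\overline{M\xi_o}$ and $\overline{aM\xi_o}$ equal the range of
the projection $s(a)p'_{\xi_o}$.
\end{proof}

\section{Automatic continuity of intertwining operators}

In this section we follow the plan of \cite{F-Z}, Section 5, with Proposition
\ref{factor} in place of the BT-Theorem.

\begin{theorem}\label{auto}
{\rm (Automatic continuity; \cite{F-Z}, Theorem 5.1)}
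For a von Neumann algebra $M\subset B(H)$, each of the following conditions
implies the next.
\begin{itemize}
\item[(i)] All normal positive functionals on $M'$ are finite sums of vector
functionals $(\,\cdot\,\zeta|\zeta)$.
\item[(ii)] Each sequence in $H$ lies in the closure of
$M\zeta_1+\dots+M\zeta_n$ for suitable $n$ and $\zeta_1,\dots,\zeta_n\in H$.
\item[(iii)] Let $X$ be a Banach space, $\Phi:M\longrightarrow B(X)$ a bounded
real linear map, and $T_1,T_2:H\longrightarrow X$ additive maps with
$T_1x=\Phi(x)T_2$ for all $x\in M$. Let $Q$ be the quotient map of $X$ onto
$X/X_o$, where $X_o=\bigcap_{x\in M}\operatorname{Ker}\Phi(x)$. Then $T_1$ and
$QT_2$ are real linear and bounded.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i) and let $(\xi_k)$ be a sequence in $H$, rescaled so as to be square
summable. On $M'$ we have
$\sum_k(\,\cdot\,\xi_k|\xi_k)=\sum_{j=1}^n(\,\cdot\,\zeta_j|\zeta_j)$ for some
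$\zeta_j\in H$. Evaluating at the projection onto
$(M\zeta_1+\dots+M\zeta_n)^\perp$ gives (ii).

Assume (ii). If the additive map $T_1$ were discontinuous at $0$, then by taking
integer multiples of small vectors we would find $\xi_k$ with
$\|\xi_k\|\leq2^{-k}$ and $\|T_1\xi_k\|\to\infty$. But Proposition \ref{factor}
yields
\[
\|T_1\xi_k\|=\Big\|\sum_{j=1}^n\Phi(c_{kj})T_2\eta_j\Big\|
\leq\|\Phi\|\sum_{j=1}^n\|T_2\eta_j\|,\qquad k\geq1 .
\]
So $T_1$ is continuous, hence real linear and bounded. Each $\Phi(x)$ induces a
bounded operator $\widehat\Phi(x):X/X_o\longrightarrow X$, and these operators
separate the points of $X/X_o$. The graph of $QT_2$ is therefore
\[
\big\{(\xi,y)\in H\times X/X_o\,;\ T_1x\xi=\widehat\Phi(x)y
\text{ for all }x\in M\big\}.
\]
This is a closed real linear subspace, so the closed graph theorem completes the
proof.
\end{proof}

\begin{corollary}
{\rm (\cite{F-Z}, Corollary 5.3\,(3))}
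Condition {\rm (iii)} holds for every standard von Neumann algebra.
\end{corollary}

\begin{proof}
With the notation of the proof of Theorem \ref{criterion}, the vectors
$z\xi_\iota$ and $J(1-z)\xi_\iota$ together form a doubly orthogonal family which
is total for $M$. Thus (ii) holds by \eqref{cyclic}.
\end{proof}

\end{document}
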